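\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Variation on Lipschitz graphs: a short proof]
{A short proof of the $L^p$ and endpoint estimates for the variation of singular integrals on Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be the Hausdorff measure on an $n$-dimensional Lipschitz graph in $\R^d$ of slope less than $1$. Starting from the $L^2$ estimate of Mas and Tolsa, Mas proved that the $\rho$-variation ($\rho>2$) and the oscillation of odd singular integrals are bounded in $L^p(\mu)$ for $1<p<\infty$, from finite measures to $L^{1,\infty}(\mu)$, and from $L^\infty(\mu)$ to $BMO(\mu)$. We give a short proof from the same starting point. Both endpoints follow from one elementary pointwise inequality, with no Calder\'on--Zygmund cubes and no splitting into long and short variations. We also show that the $BMO$ estimate can fail for slopes arbitrarily close to $1$.
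\end{abstract}
\maketitle

\section{Introduction}

Variational inequalities quantify the convergence of a family of operators. They originate with L\'epingle \cite{Le} for martingales and Bourgain \cite{Bo} for ergodic averages. For singular integrals they were obtained in \cite{CJRW1,CJRW2} with respect to Lebesgue measure, and in \cite{MT1,MT2,M,MT3} on Lipschitz graphs and uniformly rectifiable sets. The purpose of this note is to give a short proof of the main results of Mas \cite{M}.

Fix integers $1\le n<d$. An \emph{$n$-dimensional Lipschitz graph of slope $s$} is a set which, in suitable orthonormal coordinates, has the form
\[
\Gamma=\{(u,A(u)):u\in\R^n\}\subset\R^d,
\]
where $A:\R^n\to\R^{d-n}$ has Lipschitz constant $s$. We always write $\mu:=\HH^n_\Gamma$ for the $n$-dimensional Hausdorff measure on $\Gamma$. Let $K:\R^d\setminus\{0\}\to\C$ be an odd kernel such that
\begin{equation}\label{kernel}
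|\nabla^jK(x)|\le C|x|^{-n-j},\qquad j=0,1,2.
\end{equation}
For a complex Radon measure $\nu$ and an interval $I=(\epsilon,\epsilon']$ with $0<\epsilon\le\epsilon'<\infty$, put
\[
T_I\nu(x):=\int\chi_I(|x-y|)K(x-y)\,d\nu(y).
\]
These are the increments $T_\epsilon-T_{\epsilon'}$ of the family $\TT=\{T_\epsilon\}_{\epsilon>0}$ of rough truncations $T_\epsilon\nu(x)=\int_{|x-y|>\epsilon}K(x-y)\,d\nu(y)$. They make sense even when $\nu$ is only locally finite.

\begin{definition}[$\rho$-variation and oscillation]
Given $\rho>2$ and a decreasing sequence $\{r_m\}_{m\in\Z}$ of positive numbers, set
\begin{align*}
(\VV_\rho\circ\TT)\nu(x)&:=\sup_{\{\epsilon_m\}}\Big(\sum_{m\in\Z}|T_{(\epsilon_{m+1},\epsilon_m]}\nu(x)|^\rho\Big)^{1/\rho},\\
(\OO\circ\TT)\nu(x)&:=\sup_{\{I_m\}}\Big(\sum_{m\in\Z}|T_{I_m}\nu(x)|^2\Big)^{1/2}.
\end{align*}
Here $\{\epsilon_m\}$ ranges over the decreasing positive sequences, and $\{I_m\}$ over the sequences of intervals as above with $I_m\subset(r_{m+1},r_m]$.
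\end{definition}

We treat the two operators together. From now on, \emph{$V$ denotes either $\VV_\rho\circ\TT$ or $\OO\circ\TT$}, and $Vf:=V(f\mu)$ for a function $f$. A constant is \emph{admissible} if it depends only on $n$, $d$, $K$, the slope of $\Gamma$ and, for the variation, $\rho$. In particular it does not depend on $\{r_m\}$.

Like the earlier proofs, ours starts from the $L^2$ theorem of Mas and Tolsa \cite[Theorem 1.3 and Remark 2.4]{MT2}. We state it in the form in which \cite{M} quotes it.

\begin{theorem}[Mas--Tolsa]\label{L2}
For every $n$-dimensional Lipschitz graph there is an admissible $C$ such that $\|Vf\|_{L^2(\mu)}\le C\|f\|_{L^2(\mu)}$ for all $f\in L^2(\mu)$.
\end{theorem}

Using only this and textbook real analysis, we prove the following two results, which are Theorems 1.3 and 1.4 of \cite{M}.

\begin{theorem}[Mas]\label{main}
If $\Gamma$ has slope less than $1$, then $V$ is bounded
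\begin{itemize}
\item[$(a)$] in $L^p(\mu)$ for $1<p<\infty$,
\item[$(b)$] from $L^1(\mu)$ to $L^{1,\infty}(\mu)$,
\item[$(c)$] from $L^\infty(\mu)$ to $BMO(\mu)$.
\end{itemize}
The bounds are admissible, apart from the dependence on $p$ in $(a)$.
\end{theorem}

Part $(c)$ is understood with the usual convention, implicit in \cite{M}: the estimate holds unless $Vf=\infty$ $\mu$-a.e. This exception already occurs for the Hilbert transform and $f=\sgn$.

Let $M(\R^d)$ be the space of finite complex Radon measures, with norm $\|\nu\|=|\nu|(\R^d)$.

\begin{theorem}[Mas]\label{weak}
If $\Gamma$ has slope less than $1$, there is an admissible $C$ such that
\[
\mu(\{x:V\nu(x)>\lambda\})\le\frac C\lambda\,\|\nu\|\qquad\text{for all }\nu\in M(\R^d),\ \lambda>0.
\]
\end{theorem}

As in \cite{M}, this gives the existence of principal values.

\begin{corollary}\label{pv}
Let $E\subset\R^d$ be $\HH^n$ measurable and $n$-rectifiable, with $\HH^n(E)<\infty$. For every $\nu\in M(\R^d)$, the limit $\lim_{\epsilon\to0}T_\epsilon\nu(x)$ exists at $\HH^n$-a.e.\ $x\in E$.
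\end{corollary}

The proof of Theorem \ref{weak} in \cite{M} adapts the scheme of \cite{CJRW2}. It applies Tolsa's Calder\'on--Zygmund decomposition \cite{To}, separates interior from boundary cubes and long from short variations, and then sums over pairs of dyadic scales. The $BMO$ estimate is a separate case analysis. Mas and Tolsa \cite{MT3} later extended the $L^p$ and weak type bounds for the variation to uniformly rectifiable measures, using also a corona decomposition. Related results, in other settings, are the sharp function estimates of Ma, Torrea and Xu \cite{MTX} and the sparse bounds of \cite{FZ,Z}. The singular integrals in \cite{MTX,FZ} are taken with respect to Lebesgue measure, and those in \cite{Z} have integral zero on every annulus, which fails on a general graph.

Our proof rests on Lemma \ref{move}, which bounds the change in $V\nu(x)$ when the mass of $\nu$ is moved a little. It is proved by expanding a square, and it handles all scales at once. For Theorem \ref{weak} we spread the mass at each point over a ball, whose radius is twice the distance to the set where the maximal function of $\nu$ is small. For $BMO$ and for $p>2$ we translate the mass.

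Several ideas are borrowed. That the error is caused by mass near the truncating spheres, and should be squared, is central to \cite{CJRW2,M}. The closest statement to Lemma \ref{move} that we know is the single-scale estimate in \cite[Section 3.1]{Z}. Trading point masses for multiples of characteristic functions comes from Nazarov, Treil and Volberg \cite{NTV} (see also \cite{Sto}), and the local $L^2$ estimate for these functions is as in \cite{To}. The use of a Marcinkiewicz integral for weak type bounds is classical \cite[Chapters I and II]{St}.

Section \ref{s2} contains the two lemmas that we need. Theorem \ref{weak} is proved in Section \ref{s3} and Theorem \ref{main}$(c)$ in Section \ref{s4}, where we also show that $(c)$ needs a restriction on the slope. Section \ref{s5} gives the remaining assertions.

We write $a\lesssim b$ if $a\le Cb$ with $C$ admissible, and $a\approx b$ if $a\lesssim b\lesssim a$. Balls are closed, $\delta_y$ is the unit mass at $y$, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. Numbered references to \cite{M,MT2} follow the arXiv versions.

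\section{Preliminaries}\label{s2}

The operator $V$ commutes with translations. Being a supremum of norms of linear expressions, $\nu\mapsto V\nu(x)$ satisfies the triangle inequality and Minkowski's integral inequality. Since $\rho>2$,
\begin{equation}\label{V2}
V\nu(x)\le\sup\Big(\sum_m|T_{I_m}\nu(x)|^2\Big)^{1/2},
\end{equation}
where the supremum is over all finite families of disjoint intervals. In particular $V\delta_y(x)\le|K(x-y)|$ for $x\ne y$. As $T_{(\epsilon,\epsilon']}\nu(x)$ is right continuous in $\epsilon$ and $\epsilon'$, one may compute $V$ using only finite sums with endpoints in $\mathbb Q\cup\{r_m\}_m$. This gives the measurability of all the functions below.

The map $u\mapsto(u,A(u))$ is bilipschitz, so $\mu$ is comparable to the image of Lebesgue measure under it. Hence $\mu(B(x,t))\lesssim t^n$ for all $x\in\R^d$, and $\mu(B(x,t))\approx t^n$ for $x\in\Gamma$. Summing over dyadic annuli gives, for $x\in\R^d$ and $t>0$, the familiar bound
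\begin{equation}\label{tail}
\int_{|x-y|\ge t}\frac{t\,|f(y)|}{|x-y|^{n+1}}\,d\mu(y)\lesssim Mf(x):=\sup_{R>0}\frac1{R^n}\int_{B(x,R)}|f|\,d\mu .
\end{equation}
Note that $M1\lesssim1$.

\subsection{Moving the mass of a measure}
The next lemma does not involve the graph.

\begin{lemma}\label{move}
Let $x\in\R^d$ and let $\nu$ be a locally finite complex Radon measure concentrated on a Borel set $F$. Suppose that to each $y\in F$ we assign, in a Borel way, a radius $0<\tau(y)\le|x-y|/2$ and a probability measure $p_y$ on $B(y,\tau(y))$. Put $\nu':=\int p_y\,d\nu(y)$. For $y,w\in F$, write $y\sim w$ if
\[
\big||x-y|-|x-w|\big|\le\tau(y)+\tau(w).
\]
Then
\begin{equation}\label{key}
V(\nu-\nu')(x)\lesssim\int\frac{\tau(y)}{|x-y|^{n+1}}\,d|\nu|(y)
+\bigg(\iint_{y\sim w}\frac{d|\nu|(y)\,d|\nu|(w)}{|x-y|^n|x-w|^n}\bigg)^{1/2}.
\end{equation}
\end{lemma}

For later use, observe that $y\sim w$ implies $|x-y|/3\le|x-w|\le3|x-y|$.

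\begin{proof}
Take finitely many disjoint intervals $I_m$, and set
\[
\chi_m(y):=\chi_{I_m}(|x-y|),\qquad c_m(y):=\chi_m(y)-\int\chi_m\,dp_y .
\]
Then $T_{I_m}(\nu-\nu')(x)=a_m+b_m$, where
\begin{align*}
a_m&:=\iint\big(K(x-y)-K(x-z)\big)\chi_m(z)\,dp_y(z)\,d\nu(y),\\
b_m&:=\int K(x-y)\,c_m(y)\,d\nu(y).
\end{align*}
These integrals converge absolutely, because the integrands vanish unless $|x-y|$ lies in a compact subset of $(0,\infty)$. Since $\sum_m\chi_m\le1$, the gradient bound in \eqref{kernel} shows that $\sum_m|a_m|$ is controlled by the first term on the right of \eqref{key}.

If $c_m(y)\ne0$, then $\chi_{I_m}$ is not constant on the interval
\[
J_y:=\big[\,|x-y|-\tau(y),\ |x-y|+\tau(y)\,\big],
\]
so $J_y$ contains an endpoint of $I_m$. Divide $\{c_m\ne0\}$ into two sets, according to whether $J_y$ contains the left endpoint or only the right one. If $y$ and $w$ belong to the same set, then $J_y$ meets $J_w$, that is, $y\sim w$. Squaring the integral over each of the two sets, we get
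\[
|b_m|^2\le2\iint_{y\sim w}|K(x-y)|\,|K(x-w)|\,|c_m(y)|\,|c_m(w)|\,d|\nu|(y)\,d|\nu|(w).
\]
Now $|c_m(w)|\le1$ and $\sum_m|c_m(y)|\le2$. Hence $\sum_m|b_m|^2$ is controlled by the double integral in \eqref{key}, and the lemma follows from \eqref{V2}.
\end{proof}

\subsection{The measure of thin annuli}
From here on, except in Remark \ref{example}, $\Gamma$ has slope $s<1$. This is needed only for the following estimate. It is \cite[Lemma 2.3]{M}, of which we give a direct proof.

\begin{lemma}\label{annulus}
For $x\in\Gamma$ and $R,t>0$,
\[
\mu\big(\{y:\big||x-y|-R\big|\le t\}\big)\lesssim t\,(R+t)^{n-1}.
\]
\end{lemma}

\begin{proof}
Translate so that $x=0$ and $A(0)=0$. Fix a unit vector $e\in\R^n$ and let $\psi(a):=|(ae,A(ae))|$ for $a\ge0$, so that $a\le\psi(a)\le2a$. For $0\le a<b$,
\[
\psi(b)^2-\psi(a)^2=b^2-a^2+\big\langle A(be)-A(ae),\,A(be)+A(ae)\big\rangle\ge(1-s^2)(b^2-a^2).
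\]
Dividing by $\psi(b)+\psi(a)$ gives $\psi(b)-\psi(a)\ge\frac12(1-s^2)(b-a)$. Thus $\{a:|\psi(a)-R|\le t\}$ is a subset of $[0,R+t]$ of diameter at most $4t/(1-s^2)$. Now integrate in polar coordinates in $\R^n$.
\end{proof}

\section{$V$ maps $M(\R^d)$ into $L^{1,\infty}(\mu)$}\label{s3}

\begin{proof}[Proof of Theorem \ref{weak}]
By homogeneity we may take $\lambda=1$. Let
\[
G:=\{x\in\Gamma:|\nu|(B(x,t))\le t^n\text{ for all }t>0\}.
\]
This set is closed, and the $5r$-covering lemma gives $\mu(\Gamma\setminus G)\lesssim\|\nu\|$. In particular $G\ne\emptyset$, because $\mu(\Gamma)=\infty$. It remains to show that
\begin{equation}\label{goal}
\mu(\{x\in G:V\nu(x)>1\})\lesssim\|\nu\|.
\end{equation}

Put $\Omega:=\R^d\setminus G$ and $h(y):=\dist(y,G)$, and let $t>0$. If $h(y)\le t$, then $B(x,t)\subset B(y,2t)$ and $B(y,4t)\subset B(x,5t)$ for some $x\in G$. So
\begin{equation}\label{balls}
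\mu(B(y,2t))\approx t^n\quad\text{and}\quad|\nu|(B(y,4t))\lesssim t^n\qquad\text{if }h(y)\le t.
\end{equation}
It follows that, for every Borel set $S$ on which $h\le t$,
\begin{equation}\label{pack}
|\nu|(S)\lesssim\mu(\{z:\dist(z,S)\le2t\}).
\end{equation}
Indeed, by \eqref{balls} and Fubini's theorem,
\[
t^n|\nu|(S)\lesssim\int_S\mu(B(y,2t))\,d|\nu|(y)=\int|\nu|(S\cap B(z,2t))\,d\mu(z).
\]
The last integrand vanishes unless $B(z,2t)$ contains some $y\in S$, and then it is at most $|\nu|(B(y,4t))\lesssim t^n$.

\medskip
\emph{The good part.} Applying \eqref{pack} to compact sets $S\subset G$ and letting $t\to0$, we get $|\nu|(S)\lesssim\mu(S)$. Therefore $\chi_G\nu=f\mu$ with $|f|\lesssim1$, and $\|f\|_2^2\lesssim\|f\|_1\le\|\nu\|$.

The rest of $\nu$ is spread over the graph. Define
\[
\varphi_y:=\frac{\chi_{B(y,2h(y))}}{\mu(B(y,2h(y)))}\quad(y\in\Omega),\qquad
g:=\int_\Omega\varphi_y\,d\nu(y).
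\]
By \eqref{balls}, $\int\varphi_y\varphi_w\,d\mu\le\|\varphi_y\|_\infty\lesssim h(y)^{-n}$. When $h(w)\le h(y)$, this integral vanishes unless $w\in B(y,4h(y))$. By symmetry and \eqref{balls} again,
\begin{align*}
\|g\|_2^2&\le2\iint_{0<h(w)\le h(y)}\Big(\int\varphi_y\varphi_w\,d\mu\Big)\,d|\nu|(w)\,d|\nu|(y)\\
&\lesssim\int_\Omega\frac{|\nu|(B(y,4h(y)))}{h(y)^n}\,d|\nu|(y)\lesssim\|\nu\|.
\end{align*}
We have thus written
\[
\nu=(f+g)\mu+\nu_b,\qquad\nu_b:=\int_\Omega(\delta_y-\varphi_y\mu)\,d\nu(y),
\]
and Theorem \ref{L2} gives
\begin{equation}\label{good}
\|V(f+g)\|_2^2\lesssim\|\nu\|.
\end{equation}

\medskip
\emph{The bad part.} For $x\in G$ let $N_x:=\{y\in\Omega:|x-y|<4h(y)\}$, and set
\[
D(x):=\int_\Omega\frac{h(y)}{|x-y|^{n+1}}\,d|\nu|(y),\qquad
L(x):=\int_{N_x}V\varphi_y(x)\,d|\nu|(y).
\]
Let $y\in\Omega$. Since $|x-y|\ge h(y)$ for $x\in G$, \eqref{tail} gives $\int_Gh(y)|x-y|^{-n-1}\,d\mu(x)\lesssim1$. The Cauchy--Schwarz inequality and Theorem \ref{L2} give
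\[
\int_{B(y,4h(y))}V\varphi_y\,d\mu\lesssim h(y)^{n/2}\|\varphi_y\|_2\lesssim1.
\]
Integrating these two bounds with respect to $|\nu|$, we obtain
\begin{equation}\label{DL}
\int_G(D+L)\,d\mu\lesssim\|\nu\|.
\end{equation}
We claim that
\begin{equation}\label{bad}
V\nu_b\lesssim L+D+D^{1/2}\qquad\text{on }G.
\end{equation}

Fix $x\in G$ and split the integral defining $\nu_b$ into the parts over $N_x$ and over $F:=\Omega\setminus N_x$. For $y\in N_x$ we have $V\delta_y(x)\lesssim|x-y|^{-n}\le4h(y)|x-y|^{-n-1}$. By Minkowski's inequality, the first part contributes at most a constant times $D(x)+L(x)$.

For the second part, apply Lemma \ref{move} to $\chi_F\nu$, with $\tau=2h$ and $p_y=\varphi_y\mu$. The first term in \eqref{key} is at most $2D(x)$. To estimate the double integral, consider for $y\in F$ the set
\[
S_y:=\{w\in F:w\sim y,\ h(w)\le h(y)\}.
\]
Its points satisfy $\big||x-w|-|x-y|\big|\le4h(y)$. So \eqref{pack} with $t=h(y)$, followed by Lemma \ref{annulus}, gives
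\[
|\nu|(S_y)\lesssim\mu\big(\{z:\big||x-z|-|x-y|\big|\le6h(y)\}\big)\lesssim h(y)\,|x-y|^{n-1}.
\]
By symmetry, the double integral is at most
\[
2\int_F\int_{S_y}\frac{d|\nu|(w)\,d|\nu|(y)}{|x-y|^n|x-w|^n}
\lesssim\int_F\frac{|\nu|(S_y)}{|x-y|^{2n}}\,d|\nu|(y)\lesssim D(x).
\]
This proves \eqref{bad}.

By \eqref{bad}, at each point of $G$ where $V\nu>1$ we have $(V(f+g))^2+D+L\gtrsim1$. Hence \eqref{goal} follows from \eqref{good}, \eqref{DL} and Chebyshev's inequality.
\end{proof}

\section{$V$ maps $L^\infty(\mu)$ into $BMO(\mu)$}\label{s4}

A \emph{cube of $\Gamma$} is a set $Q=\Gamma\cap(\widetilde Q\times\R^{d-n})$, where $\widetilde Q$ is a cube in $\R^n$. It satisfies $\mu(Q)\approx(\diam Q)^n$. For $u\in L^1_{loc}(\mu)$ and $x\in\Gamma$, put
\[
M^\sharp u(x):=\sup_{Q\ni x}\,\inf_c\frac1{\mu(Q)}\int_Q|u-c|\,d\mu,\qquad
\|u\|_{BMO(\mu)}:=\sup_\Gamma M^\sharp u .
\]
We also write $M_2f:=(M|f|^2)^{1/2}$, so that $Mf\lesssim M_2f$. The next lemma gives both the $BMO$ estimate and the case $p>2$.

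\begin{lemma}\label{sharp}
Let $f\in L^2_{loc}(\mu)$ and let $Q$ be a cube of $\Gamma$. If $Vf$ is finite on a subset of $Q$ of positive measure, then
\[
\inf_c\frac1{\mu(Q)}\int_Q|Vf-c|\,d\mu\lesssim M_2f(x)\qquad\text{for every }x\in Q.
\]
\end{lemma}

\begin{proof}
Fix $x\in Q$ with $M_2f(x)<\infty$. Let $t:=\diam Q$, $f_1:=f\chi_{B(x,2t)}$ and $f_2:=f-f_1$. By the Cauchy--Schwarz inequality and Theorem \ref{L2},
\begin{equation}\label{local}
\frac1{\mu(Q)}\int_QVf_1\,d\mu\lesssim t^{-n/2}\|f_1\|_2\lesssim M_2f(x).
\end{equation}

Given $z\in Q$, apply Lemma \ref{move} with $\nu=f_2\mu$, $F=\R^d\setminus B(x,2t)$, $\tau\equiv t$ and $p_y=\delta_{y+x-z}$. Then $\nu'$ is the translate of $\nu$ by $x-z$, so
\[
V\nu(x)=Vf_2(x),\qquad V\nu'(x)=Vf_2(z).
\]
By Lemma \ref{annulus}, $\mu(\{w\in F:w\sim y\})\lesssim t|x-y|^{n-1}$ for $y\in F$. Using this in the double integral, together with $2|f(y)f(w)|\le|f(y)|^2+|f(w)|^2$ and symmetry, we get
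\[
V(\nu-\nu')(x)\lesssim\int_F\frac{t\,|f(y)|}{|x-y|^{n+1}}\,d\mu(y)
+\bigg(\int_F\frac{t\,|f(y)|^2}{|x-y|^{n+1}}\,d\mu(y)\bigg)^{1/2}\lesssim M_2f(x),
\]
where the last step is \eqref{tail}.

By hypothesis and \eqref{local}, $Vf_2\le Vf+Vf_1$ is finite at some $z\in Q$. The last estimate then shows that $c:=Vf_2(x)$ is finite, and that $|Vf_2-c|\lesssim M_2f(x)$ everywhere on $Q$. Therefore $|Vf-c|\lesssim Vf_1+M_2f(x)$ on $Q$, and \eqref{local} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(c)$]
Let $f\in L^\infty(\mu)$, so that $M_2f\lesssim\|f\|_\infty$, and suppose that $Vf$ is finite on a set of positive measure. Lemma \ref{sharp}, applied to large cubes, shows that $Vf\in L^1_{loc}(\mu)$. The lemma then applies to every cube and gives $\|Vf\|_{BMO(\mu)}\lesssim\|f\|_\infty$.
\end{proof}

\begin{remark}\label{example}
It was suggested in \cite[Remark 1.5]{M} that the hypothesis on the slope could be removed. For the $L^p$ and weak type bounds for the variation, this was done in \cite{MT3}. For $(c)$ it is impossible. The example uses circular arcs, in the spirit of \cite[Remark 2.6]{M}, and is not needed elsewhere.

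Take $n=1$, identify $\R^2$ with $\C$, and let $K(x)=(x_1+x_2)/|x|^2$. Given a small $\eta>0$, let $\gamma_0$ be the segment from $0$ to $e^{i\pi/4}$, and let
\[
\gamma_k:=\{4^ke^{i\theta}:|\theta-\pi/4|\le\eta\},\qquad k\ge1.
\]
Let $\Gamma$ consist of the negative real axis, the curves $\gamma_k$, and the segments joining the right end of $\gamma_k$ to the left end of $\gamma_{k+1}$, for $k\ge0$. It is a Lipschitz graph of slope $1+O(\eta)$. Let $f_N:=\sgn(\theta-\pi/4)$ on $\gamma_1\cup\dots\cup\gamma_N$, and $f_N:=0$ elsewhere.

Reflection in the line $x_1=x_2$ preserves $K$ and changes the sign of $f_N\mu$. Hence $Vf_N=0$ on $\gamma_0$.

On the other hand, let $x\in[-1,0)$ and $1\le k\le N$. Along $\gamma_k$, the distance $|x-4^ke^{i\theta}|$ is strictly decreasing in $\theta$ and lies in $(4^k,4^k+1]$. So some interval $I_k\subset(4^k,4^k+1]$ defines an annulus about $x$ which meets the support of $f_N$ exactly in the half $\pi/4\le\theta<\pi/4+\eta$ of $\gamma_k$. This arc has length $4^k\eta$, and on it $K(x-y)\le-4^{-k}/2$. Thus $|T_{I_k}(f_N\mu)(x)|\ge\eta/2$.

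It follows that $Vf_N\ge\eta N^{1/\rho}/2$ on $[-1,0)$, both for the variation and for the oscillation with $r_m=4^{-m}$. Testing on the cube $[-1,0]\cup\gamma_0$, we see that $\|Vf_N\|_{BMO(\mu)}\to\infty$, although $\|f_N\|_\infty=1$.
\end{remark}

\section{$V$ maps $L^p(\mu)$ into itself for $1<p<\infty$}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}$(b)$]
Take $\nu=f\mu$ in Theorem \ref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(a)$]
For $1<p\le2$, use $(b)$, Theorem \ref{L2} and the Marcinkiewicz interpolation theorem for sublinear operators.

Let $2<p<\infty$, and allow constants to depend on $p$. The Fefferman--Stein inequality states that $\|u\|_p\lesssim\|M^\sharp u\|_p$ for all $u\in L^2$. It is proved for Lebesgue measure in \cite[Theorem 5]{FS} (see also \cite[Lemma 6.9]{Du}), and it transfers to $\mu$ through the parametrization of $\Gamma$. If $f\in L^2(\mu)\cap L^p(\mu)$, then $Vf\in L^2(\mu)$. So Lemma \ref{sharp} and the Hardy--Littlewood maximal theorem in $L^{p/2}(\mu)$ give
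\[
\|Vf\|_p\lesssim\|M^\sharp(Vf)\|_p\lesssim\|M_2f\|_p\lesssim\|f\|_p.
\]
For general $f\in L^p(\mu)$, apply this to $f_k:=f\chi_{B(0,k)}$. For fixed $x$ and $I$, we have $T_I(f_k\mu)(x)=T_I(f\mu)(x)$ when $k$ is large. Hence $Vf\le\liminf_kVf_k$, and Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pv}]
Up to an $\HH^n$ null set, $E$ lies in countably many $C^1$ submanifolds, and hence in countably many Lipschitz graphs of slope less than $1$. By Theorem \ref{weak}, $(\VV_3\circ\TT)\nu(x)<\infty$ for $\HH^n$-a.e.\ $x\in E$. At each such point, $T_\epsilon\nu(x)$ satisfies the Cauchy criterion as $\epsilon\to0$.
\end{proof}

\end{document}
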